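\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathfrak d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cL}{\mathcal L}
\newcommand{\Var}{\operatorname{Var}}

\title{The XY model on a randomly stretched lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
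We study the decay of correlations in the planar XY model with couplings
that are random and constant along columns. Arbitrarily weak columns occur,
and each of them cuts the plane in two. We prove that a
Berezinskii--Kosterlitz--Thouless phase exists nevertheless. On the lattice
stretched randomly in one direction, it exists if and only if the stretches
have an exponential moment. For random couplings, a finite negative moment of
high enough order suffices. The proof turns the question into a phase
estimation problem and solves it by a multiscale grouping of the environment.
\end{abstract}

\section*{Introduction}

The XY model places an angle on every vertex of a graph and rewards
neighbouring angles for being close. On $\Z^2$ it never orders, since its
correlations decay at least polynomially \cite{MS77}. Berezinskii, Kosterlitz
and Thouless (BKT) predicted that the decay is exponential at high temperature
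and only polynomial at low temperature \cite{Ber71,KT73}. This was proved by
Fr\"ohlich and Spencer \cite{FS81}. Later proofs \cite{AHPS21,vEL23} rest on the
delocalisation of height functions \cite{Lam22}.

Which kinds of disorder does this phase tolerate? Dario and Garban \cite{DG23}
showed that it survives on supercritical percolation clusters and on
Poisson--Voronoi graphs. There, obstacles are local and can be bypassed. This
fails for columnar disorder in the style of McCoy and Wu \cite{MW68}, where a
weak coupling is repeated along an infinite line.

The columnar case has a long history in physics. If the vertical axis is read
as imaginary time, the model describes a disordered chain of Josephson
junctions, and the BKT phase is its superfluid phase. Renormalisation
heuristics predict that a single weak junction heals at large scales
\cite{KF92}, and that superfluidity withstands disorder \cite{GS88}, even a power
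law distribution of weak junctions \cite{AKPR04,PPS14}. Rigorously, Klein and
Perez \cite{KP92} established the localised phase of disordered rotor arrays.
For couplings bounded from below, the BKT phase follows from \cite{FS81} by
monotonicity. To our knowledge, its existence has remained open for iid columns
that can be arbitrarily weak. We settle this problem.

Much more is known for percolation. The randomly stretched lattice was
introduced in \cite{JMP00}, and Hoffman \cite{Hof05} proved that it has a phase
transition in the plane. For stretches in one direction, see
\cite{BDS91,HSST23a}. Hil\'ario, S\'a, Sanchis and Teixeira \cite{HSST23b} propose
to study other models on these lattices, and note that the Ising model and
several other discrete models inherit the transition from percolation. Their
argument does not cover the XY model. In fact, the two answers differ. A moment
of order $1+\varepsilon$ for the stretches is enough for percolation
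\cite{HSST23a}, whereas we find that the BKT phase needs an exponential moment.

Our starting point is the scheme of bands and drilling, which is due to Hoffman
and which Jahnel and Vu \cite{JV23} extended to a long-range contact process. An
obstacle with label $H$ is passed by one attempt with probability about
$e^{-H}$. Labels of nearby obstacles add up, with a discount for distance, and
an isolated obstacle is overcome by exponentially many attempts. Here, an
attempt will be a faint measurement of a phase difference, and the law of large
numbers will replace the search for one successful attempt. We keep track of
labels in the static way of \cite{HSST23b}. The passage from spins to
measurements uses Nishimori's gauge identity \cite{Nis81} and an inequality from
\cite{MMP78}. Garban and Spencer \cite{GS22} used these, building on
\cite{AMMSS18}, to prove long-range order in three or more dimensions. Our
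removal of vortices is inspired by the neutral clusters of \cite{FS81} and by
hierarchical error correction \cite{Gac86}. We do not use the existence of the
homogeneous BKT phase.

The text has three parts:
\begin{itemize}
\item Section \ref{sec:model} contains the model, the results and a sketch of
the argument.
\item Section \ref{sec:skeleton} sets up the main objects and deduces the
theorem from one inductive lemma.
\item Section \ref{sec:env} treats the environment, and Section
\ref{sec:details} carries out the induction.
\end{itemize}

\section{The XY model with columnar disorder}\label{sec:model}

Picture a row of superconducting grains, each with a phase that changes along
the vertical axis. Neighbouring grains are coupled by junctions whose quality
is random but never changes. A poor junction is then a line along which the
plane is almost cut, and poorer ones keep appearing as we move away from the
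origin.

\subsection{Constructing the model}

\begin{defn}[The model]
The \textbf{environment} is an iid sequence $(\tau_x,J_x,J'_x)_{x\in\Z}$ in
$\N\times(0,1]^2$ with law $\PP$. In $\Z^2$, replace each edge
$\{(x,t),(x+1,t)\}$ by a path of $\tau_x\geq1$ edges with coupling $J_x$, and
give each edge $\{(x,t),(x,t+1)\}$ the coupling $J'_x$. On a finite subgraph
$\Gamma$ with couplings $J_e$, the \textbf{XY model} at inverse temperature
$\beta$ is the law of angles $(\theta_v)_{v\in\Gamma}$ with density proportional to
\[
\exp\Big(\beta\sum_{e=\{u,v\}\in\Gamma}J_e\cos(\theta_v-\theta_u)\Big).
\]
For $u,v\in\Z^2$, let $G_\Gamma(u,v)$ be the mean of $\cos(\theta_v-\theta_u)$,
and let $G:=\sup_\Gamma G_\Gamma$.
\end{defn}

Distances refer to the maximum norm on $\Z^2$. We use three classical
inequalities. First, $G_\Gamma$ is nonnegative and increasing in the couplings
\cite{Gin70}. Second,
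\begin{equation}\label{eq:super}
G(u,v)\geq G(u,w)\,G(w,v).
\end{equation}
(Fix $\theta_w=0$. Then $\cos\theta_u$ and $\cos\theta_v$ are positively
correlated by \cite{Gin70}, and $\sin\theta_u\sin\theta_v$ has nonnegative mean
by Griffiths' inequality.) Third, let $\Gamma'\subset\Gamma$ contain $u$ but not
$v$, and let $\partial\Gamma'$ consist of its vertices that meet an edge of
$\Gamma\setminus\Gamma'$. The Lieb--Rivasseau inequality \cite{Lie80,Riv80} gives
\begin{equation}\label{eq:LR}
G_\Gamma(u,v)\leq\sum_{w\in\partial\Gamma'}G_{\Gamma'}(u,w).
\end{equation}

\begin{defn}[BKT phase]
The model has a \textbf{BKT phase} if for some $\beta,A<\infty$ we have
$\inf_{v\neq0}|v|^AG(0,v)>0$ almost surely.
\end{defn}

By monotonicity, $G$ is bounded by the correlation of the homogeneous model.
So it decays exponentially for small $\beta$ and at least polynomially for every
$\beta$ \cite{MS77}, and only the lower bound is in question.

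Let $\varphi(b)$ be the mean of $\cos\alpha$ under the density proportional to
$e^{b\cos\alpha}$. This function is increasing, with $\varphi(b)\sim b/2$ at $0$
and $1-\varphi(b)\sim1/(2b)$ at infinity. The \textbf{transmission} of column $x$ is
\[
T_x(\beta):=\varphi(\beta J_x)^{\tau_x}.
\]

\begin{prop}[Fast decay]\label{prop:fast}
Suppose that $\EE[T_0(\beta)^{-a}]=\infty$ for all $a>0$. Then, at this $\beta$,
almost surely $\liminf_{n}n^A\sup_{|v|>n}G(0,v)=0$ for every $A$.
\end{prop}

\begin{proof}
Fix $B>0$. By assumption, $\PP(T_0\leq n^{-B})\geq n^{-1/2}$ for infinitely many
$n$. By Borel--Cantelli, for all large such $n$ there are $x_-\in[-n,-1]$ and
$x_+\in[0,n-1]$ with $T_{x_\pm}\leq n^{-B}$. Let $\Gamma'$ be the part of the
graph in $[x_-,x_++1]\times[-n^2,n^2]$, without the vertical edges of the two
outer columns. A vertex $w$ of an outer column ends a dangling path, so
$G_{\Gamma'}(0,w)\leq n^{-B}$. For the other $w$ in the top or bottom row, we raise
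all horizontal couplings to infinity and get
$G_{\Gamma'}(0,w)\leq\varphi(2n\beta)^{n^2}\leq e^{-cn}$. Now \eqref{eq:LR} gives
$G(0,v)\leq Cn^{2-B}$ for $|v|>n^2$, and $B$ was arbitrary.
\end{proof}

Our main result goes in the other direction.

\begin{thm}[Polynomial decay at low temperature]\label{thm:main}
Suppose that $\EE[T_0(\beta)^{-60000}]<\infty$ for some $\beta$. For every $\eta>0$,
the following holds for all sufficiently large $\beta$.
\begin{enumerate}
\item For all $u\neq v$, we have $G(u,v)\geq(2|u-v|)^{-\eta}$ with
$\PP$-probability at least $1-\eta$.
\item Almost surely, there is $c>0$ such that for all $t\neq0$ and $v\neq0$,
\[
G(0,(0,t))\geq c\,|t|^{-\eta}\qquad\text{and}\qquad G(0,v)\geq c\,|v|^{-1-\eta}.
\]
\end{enumerate}
\end{thm}

Both results, together with the asymptotics of $\varphi$, give the following.

\begin{cor}[Stretches and random couplings]\
\begin{enumerate}
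\item Let $J_0=J_0'=1$. There is a BKT phase if and only if
$\EE[e^{c\tau_0}]<\infty$ for some $c>0$.
\item Let $\tau_0=1$. There is a BKT phase if $\EE[J_0^{-60000}]<\infty$, and there
is none if $\EE[J_0^{-a}]=\infty$ for all $a>0$.
\end{enumerate}
\end{cor}

In particular, the BKT phase survives if each column of $\Z^2$ independently
loses all its vertical edges with a fixed probability less than $1$.

\subsection{Open questions}

Point 1 of the corollary is sharp, but the exponent in Point 2 is not meant to
be. The heuristics of \cite{PPS14} suggest the following.

\begin{conjecture}[Optimal moment]
If $\tau_0=J_0'=1$ and $\EE[J_0^{-a}]<\infty$ for some $a>1$, there is a BKT phase.
\end{conjecture}

We need about $T_x^{-2}$ measurements to get across column $x$, so we do not
expect our method to go below $a=2$. We also do not treat weak lines that cross
each other.

\begin{conjecture}[Two directions]
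There is a BKT phase if rows and columns are both stretched by independent
geometric random variables.
\end{conjecture}

\subsection{Idea of proof}

\begin{enumerate}
\item We put independent noise on the edges. Any way of estimating
$\theta_v-\theta_u$ from noisy differences bounds $G(u,v)$ from below.
\item We group weak columns into bad cells at different levels. The label of a
cell measures how faint a signal becomes on its way across.
\item Between bad cells, we average the noise over many paths. This is
legitimate wherever we know its circulation as a real number, and not just
modulo $2\pi$. We call the places where we get it wrong vortices.
\item Vortices can be detected by a majority vote over concentric annuli. This
makes them rarer from level to level, at a summable price in variance.
\item Without vortices, each doubling of the distance costs only a constant
factor close to $1$. This gives a small power law.
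\item Across an isolated bad cell, we average many faint signals to get a clear
one. This either lowers the label or removes the cell altogether.
\end{enumerate}

\section{Proof skeleton}\label{sec:skeleton}

\subsection{Alternative description and comparison}

Fix the environment, $\beta$ and an orientation of the edges. Give every edge $e$
of the subdivided graph an independent angle with density proportional to
$e^{\beta J_e\cos\alpha}$. For an edge $e$ of $\Z^2$, the \textbf{noise}
$\xi_e\in(-\pi,\pi]$ is the sum modulo $2\pi$ of the angles along $e$. We write
$\P,\E$ for its law, which is invariant under vertical shifts. For a horizontal
edge from column $x$ to $x+1$, we have $\E e^{\ii\xi_e}=T_x(\beta)$. From now on,
all random variables are functions of $\xi$.

\begin{defn}[Covariance]
Write $d\theta_e:=\theta_v-\theta_u$ for $e=(u,v)$. A random variable $Z$ is
\textbf{covariant from $u$ to $v$} if
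$Z(\xi+d\theta)=e^{\ii(\theta_v-\theta_u)}Z(\xi)$ for all $\xi$ and $\theta$. It is
\textbf{invariant} if $Z(\xi+d\theta)=Z(\xi)$. Sums are taken modulo $2\pi$.
\end{defn}

\begin{lem}[Comparison]\label{lem:compare}
If $|Z|\leq1$, $Z$ is covariant from $u$ to $v$ and $Z$ depends only on the edges
of $\Gamma$, then $G_\Gamma(u,v)\geq|\E Z|$.
\end{lem}

\begin{proof}
View $Z$ as a function of the angles on the subdivided graph $\Gamma$, also
called $\xi$, and let $p$ be their density. Substitute $\xi+d\theta$ for $\xi$ and
average over uniform $\theta$. This gives
\[
\E Z=\int Z(\xi)\,\big\langle e^{\ii(\theta_v-\theta_u)}\big\rangle_\xi\,\bar p(\xi)\,d\xi,
\]
where $\bar p(\xi)=\int p(\xi+d\theta)\,d\theta$ is a probability density and
$\langle\cdot\rangle_\xi$ is the XY model with $\cos(d\theta_e+\xi_e)$ in place of
$\cos(d\theta_e)$. The inequality of Messager, Miracle-Sol\'e and Pfister
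\cite{MMP78} states that
$\langle\cos(\theta_v-\theta_u+\alpha)\rangle_\xi\leq G_\Gamma(u,v)$ for all $\xi$
and $\alpha$. The claim follows.
\end{proof}

\subsection{Environment grouping scheme}

\noindent\fbox{\begin{minipage}{0.97\linewidth}
Let $L_0\in\N$ be large and $\varepsilon>0$ small. Set $\fa:=30000$, $r_0:=1$ and
\[
L_{j+1}:=L_j\lfloor L_j^{1/100}\rfloor,\qquad \dd_j:=10^{-6}\log L_j,\qquad
\Lambda_j:=e^{100\dd_j},\qquad r_{j+1}:=\Lambda_j^{50}L_j=L_j^{1.005}.
\]
\end{minipage}}

\medskip
The letter $C$ denotes absolute constants. We take $L_0$ so large that these
are negligible against any fixed power of $\Lambda_j$. In particular,
$10^4r_j\leq L_j$.

\begin{defn}[$j$ cells and labels]
Put $w_x:=-2\log T_x(\beta)$ and $w'_x:=-2\log\varphi(\beta J'_x)$. Column $x$ is
\textbf{bad} if $\max(w_x,w'_x)>\varepsilon$. A \textbf{$j$ cell} is an interval of
columns $[nL_j,(n+1)L_j)$ with $n\in\Z$. A $0$ cell is bad if it contains a bad
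column, and its \textbf{label} is then the sum of its $w_x$. Consider a $j+1$ cell
containing $n$ bad $j$ cells with labels $H_1,\dots,H_n$.
\begin{itemize}
\item If $n=0$, or if $n=1$ and $H_1\leq10\dd_j$, it is \textbf{good}.
\item If $n=1$ and $H_1>10\dd_j$, it is bad with label $H_1-\dd_j$.
\item If $n\geq2$, it is bad and \textbf{crowded}, with label
$H_1+\dots+H_n+15n\dd_j$.
\end{itemize}
\end{defn}

\begin{lem}[Bad cells are rare]\label{lem:rare}
Assume the hypothesis of Theorem \ref{thm:main}, and fix a large $L_0$ and any
$\varepsilon>0$. For all large $\beta$ and all $j$, a $j$ cell is bad with
probability at most $1/L_j$.
\end{lem}

\begin{defn}[Clear columns]
A column is \textbf{$j$ clear} if for every $i<j$ its distance to all bad $i$ cells
is at least $10^3r_{i+1}$. It is \textbf{clear} if it is $j$ clear for all $j$. Let
$D_j$ be the set of columns at distance at least $3r_j$ from all bad $j$ cells.
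\end{defn}

\begin{lem}[Gates]\label{lem:gates}
In every good $j$ cell we can choose a $j$ clear column, its \textbf{gate}, at
distance at least $L_j/10$ from both ends. For $j\geq1$, it is also the gate of a
good $j-1$ cell, and its distance to all bad $j-1$ cells is at least $L_j/10$.
\end{lem}

\subsection{Connections in $\Z\times\Z$}

\begin{notation*}
Edges and faces are located at their midpoints. A \textbf{flow} $f$ is a
deterministic, finitely supported real function on the edges, and
$\omega(f):=\sum_ef_e\omega_e$. Functions on faces are paired in the same way. A
flow \textbf{from $S$ to $S'$} carries the uniform probability measure on $S$ to
that on $S'$. Paths are flows. For a function $g$ on faces, the cycle $\partial g$
sends $g_p$ units around each face $p$. Thus $\omega(\partial g)=d\omega(g)$, where
$d\omega_p$ is the circulation of $\omega$ around $p$. Every cycle in a rectangle
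equals $\partial g$ for some $g$ supported in that rectangle. A \textbf{$\rho$ box}
is a square of side $\rho$, and a \textbf{$\rho$ flow} is a flow supported in a
$\rho$ box and bounded by $1/\rho$.
\end{notation*}

\begin{defn}[Frames and links]
A \textbf{frame} is a real random variable $\psi$ attached to a vertex. Let $\psi$
be a frame at $u$ and $\psi'$ one at $v$. A complex random variable $U$
\textbf{links} $\psi$ to $\psi'$ if $Ue^{\ii(\psi'-\psi)}$ is covariant from $u$ to $v$.
\end{defn}

One should think of $\psi$ as the error made in estimating the phase at $u$.
Links are concatenated by multiplication and reversed by conjugation. Linear
combinations of links between the same frames are again links, and the modulus
of a link is invariant. A link between zero frames is just a covariant variable.

\begin{defn}[Connections]
Let $D$ be a set of columns. A \textbf{connection} on $D$ consists of frames
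$\psi_v$ and square integrable real variables $\omega_e,c_p$, indexed by the
vertices, edges and faces of $D\times\Z$, such that
\begin{itemize}
\item $e^{\ii\omega_e}$ links $\psi_u$ to $\psi_v$ for every edge $e=(u,v)$,
\item $c_p$ is invariant, and the \textbf{charge} $m_p:=(c_p-d\omega_p)/2\pi$ is an
integer.
\end{itemize}
It is \textbf{$r$ local} if each of $\omega_e,c_p,m_p$ depends only on the noise
within distance $r$. It is \textbf{$(r,s)$ smooth} if $\Var\omega(f)\leq s^2$ for
all $\rho$ flows $f$ in $D\times\Z$ and all $\rho\geq r$. For a set of faces $Q$, we
write $M(Q):=\sum_{p\in Q}|m_p|$.
\end{defn}

The \textbf{raw connection} has $\psi=0$ and $\omega=\xi$, and $c_p$ is the
representative of $d\xi_p$ in $(-\pi,\pi]$.

In a connection, vertical segments $S$ have frames too. Let $v_S$ be the lowest
vertex of $S$, and let $f_S$ be the flow from $v_S$ to $S$ along $S$. We attach
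$\psi_S:=\psi_{v_S}-\omega(f_S)$ to $v_S$.

\begin{lem}[Transport]\label{lem:transport}
Let $f$ be a flow from a vertical segment $S$ to a vertical segment $S'$, all
within a rectangle in $D\times\Z$. There is a deterministic $g$ supported in the
rectangle such that
\[
\exp\big(\ii\omega(f)+2\pi\ii m(g)\big)\quad\text{links }\psi_S\text{ to }\psi_{S'}.
\]
If $|f|\leq C$ and the sides of the rectangle are at most $CN$, then
$\sum|g|\leq CN^3$.
\end{lem}

\begin{proof}
Write $f_S+f-f_{S'}=\gamma+\partial g$, where $\gamma$ is a simple path from $v_S$ to
$v_{S'}$ in the rectangle. As $c$ is invariant, $\exp(\ii\omega(\gamma)+\ii c(g))$
links $\psi_{v_S}$ to $\psi_{v_{S'}}$. Since $c(g)=\omega(\partial g)+2\pi m(g)$, this
is the claim. Each value of $g$ is a sum of values of $\partial g$ along a row, which
gives the bound.
\end{proof}

\subsection{Towards proving polynomial decay}

We say that columns $x<x'$ are \textbf{joined at height $h$ with cost $K$} if there
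is a bounded $Z$, covariant from $(x,0)$ to $(x',0)$, which depends only on the
noise in $(x,x')\times[-h,h]$ and satisfies $\E Z=1$ and $\E|Z|^2\leq e^K$. Here
$(x,x')$ is the open real interval. By independence, costs of consecutive
intervals add up.

\begin{lem}[Main auxiliary lemma]\label{lem:main}
Let $0<\eta\leq10^{-7}$. Choose $s>0$ small, then $L_0$ large, then $\varepsilon$ small,
and put $s_j:=s/2+2\sum_{i<j}\Lambda_i^{-20}\leq s$. The following holds for every
environment, every $\beta$ and every $j$.
\begin{enumerate}
\item There is an $r_j$ local and $(r_j,s_j)$ smooth connection
$(\psi^j,\omega^j,c^j)$ on $D_j$ with $\E(m^j_p)^2\leq L_j^{-100}$. For $j=0$, it is
the raw connection. For $j\geq1$, at distance at least $r_j$ from all bad $j-1$
cells, we have $\psi^j=\psi^{j-1}$ and
$\P(\omega^j_e\neq\omega^{j-1}_e)\leq L_{j-1}^{-20}$.
\item Let $x<x'$ be $j$ clear with $[x,x']\subset D_j$ and $n:=x'-x\in[50,L_j^2]$.
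Let $|t-t'|\leq n$. There is a variable $V$ with $|V|=1$, covariant from $(x,t)$ to
$(x',t')$ and depending only on the noise in $(x,x')\times[t-2n,t+2n]$, such that
$|\E V|\geq n^{-\eta}$.
\item Consider two good $j$ cells with exactly $n\geq1$ cells between them, all
bad, with labels $H_1,\dots,H_n$. Their gates are joined at height $4L_j$ with cost
$\sum_k(H_k+\dd_j)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof outline]
We use induction on $j$, carried out in Section \ref{sec:details}.
\begin{itemize}
\item Point 2 follows from Point 1 up to level $j$ (Section \ref{sec:good}).
\item Point 3 for $j+1$ follows from Points 2 and 3 for $j$ (Section \ref{sec:bad}).
\item For Point 1 at level $j+1$, we drill through the bad $j$ cells that lie in good
$j+1$ cells (Proposition \ref{prop:drill}) and then remove vortices (Proposition
\ref{prop:vortex}).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
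It suffices to take $\eta\leq10^{-7}$ and to prove the bounds with $12\eta$ in place of
$\eta$ in the exponents.
\begin{enumerate}
\item Choose the parameters by Lemma \ref{lem:main}, and $\beta$ by Lemma
\ref{lem:rare}. There is a bad $j$ cell within distance $L_j^{1.1}$ of a given column
with probability at most $3L_j^{-0.9}$. For large $L_0$, each column is therefore clear
with probability at least $1-\eta/3$.
\item Let $x<x'$ be clear and $n=x'-x\geq50$. For the least $j$ with $n\leq r_{j+1}$,
Point 2 of Lemma \ref{lem:main} applies. By Lemma \ref{lem:compare},
$G((x,t),(x',t'))\geq n^{-\eta}$ whenever $|t-t'|\leq n$.
\item Given $u\neq v$, let $w:=u+(51|u-v|,0)$. If the columns of $u,v,w$ are clear, then
\eqref{eq:super} gives $G(u,v)\geq(52|u-v|)^{-2\eta}\geq(2|u-v|)^{-12\eta}$. This proves
the first claim.
\item By Borel--Cantelli, there is almost surely $j_0$ such that for $j\geq j_0$ no bad
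$j$ cell lies within distance $L_j^{1.1}$ of column $0$. The gate $x_0$ of the $j_0$ cell
containing $0$ is then clear. Put $o:=(x_0,0)$. For $n\geq L_{j_0}$, choose $j$ with
$L_j\leq n<L_{j+1}$ and a gate $x_1\in[2n,4n]$ of a $j$ cell. With
$\Gamma:=[x_0,x_1]\times[-10n,10n]$, Lemmas \ref{lem:main} and \ref{lem:compare} give
\[
G_\Gamma(o,(x_1,t))\geq(5n)^{-\eta}\qquad\text{for }|t|\leq n.
\]
By \eqref{eq:super} and vertical shift invariance,
$G(o,(x_0,t))\geq c(1+|t|)^{-2\eta}$ for all $t$.
\item Let $v=(x,t)$ with $x>x_0$, and take $n:=\max(|v|,L_{j_0})$. Column $x$ separates
$o$ from $(x_1,0)$ in $\Gamma$. By \eqref{eq:LR}, some $|t'|\leq10n$ satisfies
$G(o,(x,t'))\geq(5n)^{-\eta}/(21n)$. Hence
\[
G(o,v)\geq G(o,(x_0,t-t'))\,G(o,(x,t'))\geq c\,n^{-1-3\eta}.
\]
For $x<x_0$, use a gate in $[-4n,-2n]$ instead.
\item Since $G(0,o)>0$, inequality \eqref{eq:super} and vertical shift invariance
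transfer both bounds from $o$ to the origin.\qedhere
\end{enumerate}
\end{proof}

\section{Details: environment grouping}\label{sec:env}

When $j$ is fixed, we write $L,\dd,\Lambda$ for $L_j,\dd_j,\Lambda_j$, and $L'$ for $L_{j+1}$.

\subsection{Labels and gates}

\begin{proof}[Proof of Lemma \ref{lem:rare}]
Let $H$ be the label of a given $j$ cell, and put
$u_j:=\EE[e^{\fa H};\text{the cell is bad}]$. We show $u_j\leq1/L_j$. We have
\[
u_0\leq L_0\,\EE[e^{\fa w_0};\text{column $0$ is bad}]\,\EE[e^{\fa w_0}]^{L_0-1}.
\]
As $\beta\to\infty$, both $w_0$ and $w_0'$ decrease to $0$. Since
$e^{\fa w_0}=T_0^{-60000}$, dominated convergence gives $u_0\to0$. Different $j$ cells
are independent, and $e^{\fa\dd}=L^{0.03}$. So $u_j\leq1/L$ implies
\[
u_{j+1}\leq L^{0.01}L^{-0.03}u_j+\sum_{n\geq2}\big(L^{0.01}L^{0.45}u_j\big)^n
\leq L^{-1.02}+2L^{-1.08}\leq1/L'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gates}]
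In a $0$ cell, take a middle column. A good $j+1$ cell contains at most one bad $j$
cell. Of the two points at a quarter and at three quarters of its length, one has
distance at least $L'/5$ from that cell. Take the gate of the $j$ cell containing this
point. It is $j+1$ clear because $L'/10\geq10^3r_{j+1}$.
\end{proof}

\subsection{Groups and bands}

\begin{defn}[Groups and bands]
A bad $j$ cell is \textbf{lonely} if at most one other bad $j$ cell lies within distance
$\Lambda^8L$. If no other lies within distance $\Lambda^3L$, a lonely cell forms a
\textbf{group} of \textbf{height} $h:=4L$. Otherwise it forms, together with that other
cell, a group of height $h:=\Lambda^4L$. The \textbf{band} of a group is the interval
$[x,x']$ between the gates of the two good $j$ cells that adjoin the group from outside.
Its \textbf{window length} $N$ is the power of $2$ in $[\Lambda h,2\Lambda h)$.
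\end{defn}

\begin{lem}[Bands are isolated]\label{lem:bands}
Different groups are disjoint. A band has width at most $h$, and all bad $j$ cells
outside its group have distance at least $\Lambda^3h/5$ from it. A bad $j$ cell that is
not lonely has distance at most $\Lambda^8L$ from a bad $j$ cell inside a crowded $j+1$
cell, possibly itself.
\end{lem}

\begin{proof}
A single cell has distance more than $\Lambda^3L=\Lambda^3h/4$ from all other bad cells.
A pair has distance more than $\Lambda^8L/2$ from all others, since one of its members is
lonely. This gives the first two statements. A cell that is not lonely is one of three
bad cells in an interval shorter than $L'$. Two of them lie in the same $j+1$ cell.
\end{proof}

\section{Details: proving polynomial decay}\label{sec:details}

\subsection{Removing vortices}

This subsection applies to any connection. Boxes are always intersected with its domain.

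\begin{lem}[Averaging]\label{lem:average}
Let $\zeta$ be an $R$ local field on the edges with $\Var\zeta(f)\leq\sigma^2$ for all $R$
flows. Let $f$ be a $\rho$ flow with $\rho\geq R$, and suppose that $n$ boxes of a grid of
$R$ boxes meet the supports of both $f$ and $\zeta$. Then
$\Var\zeta(f)\leq C\sigma^2n(R/\rho)^2\leq C\sigma^2$.
\end{lem}

\begin{proof}
The restriction of $f$ to a grid box is $R/\rho$ times an $R$ flow. Its contribution is
independent of those of all but $C$ other boxes.
\end{proof}

Below, $\cL$ is either the set of all faces or a single column of faces. It marks the
region in which we make corrections.

\begin{lem}[One round of voting]\label{lem:round}
For every $A>0$ there are $s_*>0$ and $\lambda_*$ such that the following holds for
$\lambda\geq\lambda_*$ and $r\geq1$. Consider an $r$ local and $(r,s_*)$ smooth connection on
$D$. Call a face \textbf{external} if its distance to $\cL$ exceeds $r$. Suppose that every
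$r$ box $Q$ satisfies $\E M(Q)^2\leq z\leq1$, and that its external faces satisfy the same
bound with $z_{\rm ext}$.

Then there is a $\lambda r$ local connection on the columns at distance more than
$2\lambda r$ from $\Z\setminus D$, with the same frames and with $\omega'=\omega+2\pi b$ for
an integer field $b$. It equals the old connection at distance more than $\lambda r$ from
$\cL$. For all $\lambda r$ boxes $Q$, all $\lambda r$ flows $f$ and all edges $e$,
\[
\E M'(Q)^2\leq\lambda^{11}(z^2+z_{\rm ext}+\lambda^{-A}),\qquad
\max\big(\E b(f)^2,\E b_e^2\big)\leq\lambda^9(z+\lambda^{-A}).
\]
\end{lem}

\begin{proof}
\emph{Votes.} Let $n:=\lfloor\frac12\log_{10}\lambda\rfloor$ and $\rho_k:=10^{k+1}r$ for
$1\leq k\leq n$. Put $\rho:=\rho_n\leq10\sqrt\lambda\,r$. The \emph{voters} are the faces of a
grid of mesh $\lfloor r\rfloor$ in $\cL$. For a voter $y$, let
\[
g_{y,k}(p):=\min\big(1,(2-|p-y|/\rho_k)_+\big),\qquad
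X_{y,k}:=\omega(\partial g_{y,k})-\E\,\omega(\partial g_{y,k}).
\]
The flow $\partial g_{y,k}$ lives on an annulus and is a sum of at most $C$ many $\rho_k$
flows. Hence $X_{y,1},\dots,X_{y,n}$ are independent, with standard deviation at most $Cs_*$.
The $k$-th vote of $y$ is a nearest integer to
\[
\frac{c(g_{y,k})-\E\,\omega(\partial g_{y,k})}{2\pi}=m(g_{y,k})+\frac{X_{y,k}}{2\pi}.
\]
Let $q_y$ be the value taken by more than half of the votes, or $0$ if there is none. It is
invariant.

Let $\nu_y$ be the $\lceil n/4\rceil$-th largest of the $|X_{y,k}|$, and call $y$ \emph{noisy}
if $\nu_y\geq\pi$. By Chebyshev's inequality, $\P(\nu_y\geq t)\leq2^n(Cs_*/t)^{n/2}$ for
$t\geq\pi$. The charges in an $r$ box $Q_0$ are independent of the $X_{y,k}$ once a single
index $k$ is omitted. So, for small $s_*$,
\begin{equation}\label{eq:noisy}
\E[\nu_y^2;\,y\text{ noisy}]\leq\lambda^{-A},\qquad
\E[M(Q_0)^2;\,y\text{ noisy}]\leq\lambda^{-A}.
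\end{equation}
Every majority contains a vote with $|X_{y,k}|\leq\nu_y$. Therefore
\begin{equation}\label{eq:q}
|q_y|\leq2M(\{p:|p-y|\leq2\rho\})+\nu_y\mathbf 1\{y\text{ noisy}\}.
\end{equation}

\emph{Correction.} Set $\hat m_y:=q_y$ if no lexicographically earlier voter within distance
$10\rho$ has $q\neq0$. Set $\hat m:=0$ on all other faces, and let $\mu:=m-\hat m$. An
\emph{island} is a nonempty subset of the support of $\mu$ that has diameter at most $10\rho$,
distance more than $10\rho$ from the rest of the support, distance at most $10\rho$ from $\cL$,
and on which $\mu$ sums to $0$. Different islands are disjoint. Join every face of an island to
its first face by a shortest dual path, chosen by a fixed rule. Sending the charges along these
paths defines an integer field $b$ with $db=\mu$ on the islands and $db=0$ elsewhere. Put
\[
\omega':=\omega+2\pi b,\qquad c':=c-2\pi\hat m.
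\]
This is a $\lambda r$ local connection which is unchanged far from $\cL$. Its charge $m'$
vanishes on the islands and equals $\mu$ elsewhere.

\emph{Size.} Fix a $\lambda r$ box $Q$ with $\lambda r$ neighbourhood $\hat Q$, and let
\[
W:=M(\hat Q)+\sum_{y\in\hat Q}\nu_y\mathbf 1\{y\text{ noisy}\}.
\]
There are at most $C\lambda^2$ voters in $\hat Q$, so $\E W^2\leq C\lambda^4(z+\lambda^{-A})$. By
\eqref{eq:q}, the sum of $|\mu|$ within distance $50\rho$ of $Q$ is at most $C\lambda^2W$. The dual
paths are shorter than $\lambda r$. So $C\lambda^2W$ also bounds $M'(Q)$, as well as $|b_e|$ and
$|b(f)|$ for edges and $\lambda r$ flows in $Q$. This proves the estimates on $b$.

\emph{Success.} Let $P$ be the support of $m$ in $\hat Q$. We claim that $M'(Q)=0$ unless one of
the following happens:
\begin{enumerate}
\item[(a)] some voter in $\hat Q$ is noisy,
\item[(b)] $P$ has diameter more than $10r$,
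\item[(c)] $P$ is nonempty and entirely external.
\end{enumerate}
Suppose that none does, and let $q$ be the total charge of $P$. Consider a voter $y$ within distance
$50\rho$ of $Q$. At most one of its annuli meets $P$. For all other $k$, we have
$m(g_{y,k})\in\{0,q\}$, and the vote equals this number if $|X_{y,k}|<\pi$. Hence $q_y\in\{0,q\}$.
Moreover, $q_y=0$ if $y$ is further than $2\rho$ from $P$, and $q_y=q$ if $y$ is within $2r$ of $P$.

If $P$ is empty or further than $20\rho$ from $Q$, it follows that $\mu=0$ on $Q$. Otherwise there is
a voter within $2r$ of $P$, since (c) fails. Then, within distance $40\rho$ of $Q$, the field $\hat m$
consists of a single charge $q$ within $2\rho$ of $P$. So the support of $\mu$ in this region is
empty or an island. The claim follows.

By \eqref{eq:noisy}, the contribution of (a) to $\E W^2$ is at most $C\lambda^{6-A}$, and this includes
all terms with $\nu_y$. In case (b), for each $r$ box $Q_0\subset\hat Q$ there is a charged $r$ box at
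distance more than $2r$ from it. By independence, $\E[M(Q_0)^2;\text{(b)}]\leq C\lambda^2z^2$, so (b)
contributes at most $C\lambda^6z^2$. Case (c) contributes at most $C\lambda^4z_{\rm ext}$. Since
$M'(Q)\leq C\lambda^2W$, the proof is complete.
\end{proof}

\begin{prop}[Removing vortices]\label{prop:vortex}
There is an absolute constant $\varepsilon_*\in(0,1/8)$ with the following property. Consider an $r$
local and $(r,\sigma)$ smooth connection on $D$ with $\E M(Q)^2\leq z$ for all $r$ boxes, where
$\sigma,z\leq\varepsilon_*$. Let $0<z'<z$ and $R:=r\,(z')^{-\kappa}$, where $\kappa:=10^{-7}$. Suppose
that $\E M(Q\setminus\cL)^2\leq(z')^2$ for all $R$ boxes.

Then there is an $R$ local and $(R,\sigma+z^{1/3})$ smooth connection on the columns at distance more
than $R$ from $\Z\setminus D$, with the same frames and with
\[
\E(m'_p)^2\leq z',\qquad\P(\omega'_e\neq\omega_e)\leq z^{2/3}.
\]
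It equals the old connection at distance more than $R$ from $\cL$.
\end{prop}

\begin{proof}
Put $z_k:=z^{(3/2)^k}$, $\lambda_k:=z_k^{-\kappa/4}$ and $A:=8/\kappa$. Apply Lemma \ref{lem:round}
with $\lambda_0,\lambda_1,\dots$ for as long as $z_k>z'$. External faces still carry their original
charges, so we may take $z_{\rm ext}=z_k^2$. The new box moment is at most
$3\lambda_k^{11}z_k^2\leq z_{k+1}$.

By Lemma \ref{lem:average}, round $k$ raises the smoothness constant by at most $z_k^{2/5}$. The same
number bounds the $L^2$ norm of its $b_e$. These numbers sum to at most $z^{1/3}$. So the smoothness
constant stays below $s_*$ if $\varepsilon_*$ is small. Since $b$ is integer valued, we also get the
bound on $\P(\omega'_e\neq\omega_e)$. The product of the $\lambda_k$ used is at most
$(z')^{-3\kappa/4}$. Hence both the range and the total loss of domain are at most $R$.
\end{proof}

\subsection{Crossing good cells}\label{sec:good}

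The next lemma is a version of the inductive argument behind the local lemma and Dobrushin's
criterion, see \cite{SS05}.

\begin{lem}[Almost independent phases]\label{lem:ratio}
For every $\vartheta\in(0,1/2)$ there is $\varepsilon'>0$ with the following property. Let $(U_k)$ be
finitely many random variables with $|U_k|=1$ and $\E|U_k-1|\leq\varepsilon'$. Suppose they are indexed
by a graph of degree at most $5$ in which disjoint nonadjacent sets carry independent families. Then
$\Pi(I):=\E\prod_{k\in I}U_k$ never vanishes, and
\[
|\Pi(I\cup\{k\})/\Pi(I)-1|\leq\vartheta\qquad\text{for all }k\notin I.
\]
\end{lem}

\begin{proof}
We use induction on $|I|$. Expand the product in the variables $U_l-1$, and sort the terms by the
connected component $B$ of $k$. If $\bar B$ consists of $B$ and its neighbours, then
\[
\Pi(I\cup\{k\})-\Pi(I)=\sum_B\E\Big[\prod_{l\in B}(U_l-1)\Big]\,\Pi(I\setminus\bar B).
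\]
By induction, $|\Pi(I\setminus\bar B)|\leq2^{6|B|}|\Pi(I)|$. The set $B$ contains at least $|B|/6$
pairwise nonadjacent indices, so the expectation has modulus at most $2^{|B|}(\varepsilon')^{|B|/6}$.
There are at most $25^n$ sets $B$ of size $n$. The resulting series is at most $\vartheta$ for small
$\varepsilon'$.
\end{proof}

We fix $\vartheta\leq\eta/4$, small enough for Section \ref{sec:drill}, before we choose $s$. Note that
$1-\vartheta\geq2^{-2\vartheta}$.

\begin{lem}[Straight flows]\label{lem:straight}
Let $S,S'$ be vertical segments with between $N/2$ and $N$ vertices each, at horizontal distance at least
$N$ and inside a $200N$ box. For $u\in S$ and $v\in S'$, choose a monotone path $\gamma_{uv}$ within
distance $1$ of the line segment from $u$ to $v$. Then every edge lies on at most $CN$ of these paths.
Their average, the \textbf{straight flow} from $S$ to $S'$, is bounded by $C/N$.
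\end{lem}

\begin{proof}
If $\gamma_{uv}$ uses a given edge, then $(1-\alpha)u_2+\alpha v_2$ lies in a given interval of length $C$,
where $\alpha\in[0,1]$ depends only on the edge. One of $\alpha$ and $1-\alpha$ is at least $1/2$.
\end{proof}

\paragraph{Cones.}
Assume Point 1 of Lemma \ref{lem:main} up to level $j$. Let $x$ be $j$ clear and $N=2^q\leq L_j^2$. Choose a
sign, and suppose that the columns from $x$ to $x\pm10N$ lie in $D_j$. For a row $t$ and $0\leq k\leq q$, let
$I_k$ be the dyadic interval of length $2^k$ containing $t$, and set
\[
S_k:=\{x\pm10\cdot2^k\}\times I_k,\qquad i(k):=\max\{i\leq j:r_i\leq2^k\}.
\]
We give $S_k$ its frame in the connection of level $i(k)$.

Let $U_0:=e^{\ii\xi(\gamma)}$, where $\gamma$ is the horizontal path from $(x,t)$ to $S_0$. For $k\geq1$, let
$f$ be the straight flow from $S_{k-1}$ to $S_k$, and let $i:=i(k-1)$. With $g$ from Lemma
\ref{lem:transport}, put
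\[
U_k:=\exp\Big(\ii\big(\omega^i(f)-\E\,\omega^i(f)\big)+2\pi\ii m^i(g)
+\ii(\omega^{i(k)}-\omega^i)(f_{S_k})\Big).
\]
This is well defined. Indeed, if $i<j$, then everything happens within distance $20r_{i+1}$ of $x$, and so
in $D_i$ because $x$ is $j$ clear. If $i(k)=i+1$, then $S_k$ lies in $D_{i+1}$ and further than $r_{i+1}$ from
all bad $i$ cells. There the vertex frames of the two levels agree, and the last term in the exponent is the
difference of the two frames of $S_k$. We record three properties.
\begin{itemize}
\item $U_k$ links the frame of $S_{k-1}$ to that of $S_k$. So the \textbf{cone} $V:=U_0\cdots U_q$ links the
zero frame at $(x,t)$ to the frame of $S_q$.
\item For $k\geq1$, $U_k$ depends only on noise at horizontal distance between $4\cdot2^k$ and $11\cdot2^k$
from $x$, on the chosen side, and within $2\cdot2^k$ of row $t$. So only consecutive factors can be dependent.
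\item $\E|U_k-1|\leq Cs+1/L_0$. The first term in the exponent has standard deviation at most $Cs$ by
smoothness. The second is nonzero with probability at most $CL_i^{4-100}$, and the third with probability at
most $L_i^{2-20}$.
\end{itemize}
For small $s$ and large $L_0$, Lemma \ref{lem:ratio} applies and gives
\begin{equation}\label{eq:cone}
|\E V|\geq(2N)^{-2\vartheta}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:main}, Point 2]
Choose $N=2^q$ with $50N\leq n<100N$. Take cones $V_1$ from $(x,t)$ and $V_2$ from $(x',t')$ that face each
other. Their last segments have frames of the same level $i=i(q)$. We have $[x,x']\subset D_i$, either by
assumption or because $i<j$ and $n<100r_{i+1}$. Link the two segments by a straight flow in this connection,
centred as above, and call the link $U$. It obeys the same bound as the $U_k$, and it can depend only on the
last factor of each cone. The variable $V:=V_1U\bar V_2$ is covariant and has the required range of dependence.
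It has $2q+3$ factors, so Lemma \ref{lem:ratio} gives
$|\E V|\geq2^{-2\vartheta(2q+3)}\geq n^{-\eta}$.
\end{proof}

In particular, take two gates at distance $n\leq2L'$ with only good $j$ cells between them. They are joined
\begin{equation}\label{eq:goodcost}
\text{at height $2n$ with cost }2\eta\log n\leq\dd.
\end{equation}

\subsection{Crossing bad cells}\label{sec:bad}

Assume Points 2 and 3 of Lemma \ref{lem:main} at level $j$. Consider a group with band $[x,x']$ and sum of
labels $H$. We apply Point 3 once or twice, and \eqref{eq:goodcost} in between. This shows that $x$ and $x'$
are joined
\begin{equation}\label{eq:bandcost}
\text{at height $h$ with cost }K:=H+3\dd.
\end{equation}
Let $Z_t$ be the corresponding variable shifted to row $t$. For rows at least $3h$ apart, the $Z_t$ are
independent. These are our attempts.

\begin{lem}[Discount for a group]\label{lem:discount}
Let $y<x$ and $y'>x'$ be gates at distance between $N$ and $3N$ from the band. They are joined at height $4L'$
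with cost $\dd+(H-20\dd)_+$.
\end{lem}

\begin{proof}
Let $t$ run through the $n\geq\Lambda/3$ multiples of $3h$ in $[0,N)$. By Lemma \ref{lem:bands}, Point 2
provides variables $V_t$ from $(y,0)$ to $(x,t)$, and $V'_t$ from $(x',t)$ to $(y',0)$. Multiplying by
constants of modulus $1$, we make their means real and at least $(3N)^{-\eta}$. The three families
$(V_t),(Z_t),(V_t')$ are independent. So $Z:=\sum_tV_tZ_tV'_t$ satisfies
\[
\E Z\geq n(3N)^{-2\eta},\qquad\E|Z|^2\leq n^2+ne^K.
\]
The cost is thus at most $4\eta\log(3N)+\log(1+3e^K/\Lambda)\leq\dd+(K-99\dd)_+$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}, Point 3]
For $j=0$, take $e^{\ii\xi(\gamma)}/\E e^{\ii\xi(\gamma)}$ along the horizontal path $\gamma$. The cost is the
sum of the $w_x$ on the way. The two good cells contribute at most $2L_0\varepsilon\leq\dd_0$.

Now let $X<X'$ be gates as in the claim for level $j+1$. They are gates of $j$ cells, at distance at least
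$L'/10$ from all bad $j$ cells. Cut $[X,X']$ at gates of $j$ cells into three kinds of pieces:
\begin{itemize}
\item intervals $[y,y']$ around groups, as in Lemma \ref{lem:discount},
\item intervals around maximal runs of ungrouped bad cells, as in Point 3,
\item good stretches in between.
\end{itemize}
Every bad $j+1$ cell contains a bad $j$ cell, so the good stretches have length at most $2L'$ and
\eqref{eq:goodcost} applies. Charge each good stretch except the first to the bad cell before it. Then a bad
$j$ cell with label $H$ is charged at most
\[
(H-10\dd)_++2\dd\quad\text{if it is grouped},\qquad H+2\dd\quad\text{in any case}.
\]
The two bounds differ by at most $10\dd$.

We compare this with the allowance $H'+\dd_{j+1}$ of a bad $j+1$ cell with label $H'$. For the moment, use the
first bound for all $j$ cells outside crowded $j+1$ cells.
\begin{itemize}
\item The first stretch and the two good $j+1$ cells at the ends cost at most $5\dd$ in total.
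\item A bad $j+1$ cell that is not crowded costs at most $H-8\dd$, where $H=H'+\dd$. So at least $8\dd$ of its
allowance is left.
\item A crowded cell with $n\geq2$ bad $j$ cells costs at most $H'-13n\dd$. So at least $26\dd$ is left.
\end{itemize}
By Lemma \ref{lem:bands}, an ungrouped cell outside the crowded cells lies in a neighbour of a crowded cell
between $X$ and $X'$. Each crowded cell has to pay at most $20\dd$ for such neighbours, which leaves $6\dd$.
There is at least one bad $j+1$ cell, so the remaining $5\dd$ is covered.
\end{proof}

\subsection{Drilling: preparation}

Assume Lemma \ref{lem:main} up to level $j$. Our aim is to continue the level $j$ connection across a band.

\begin{prop}[Drilling]\label{prop:drill}
Consider a group whose cells have labels at most $10\dd$, and let $R:=\Lambda^2h$. On the columns within distance
$3R$ of its band, there is an $R$ local and $(R,1)$ smooth connection with $\E m_p^2\leq L^{-44}$. It equals the
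level $j$ connection at distance more than $R$ from the band.
\end{prop}

Let $[x,x']$ be the band. By Lemma \ref{lem:bands}, the columns outside $(x,x')$ and within distance $4R$ lie in
$D_j$. We write $(\psi,\omega,c)$ for the level $j$ connection on them. For $a\in\Z$, put
\[
W_a:=[aN,(a+1)N),\qquad S_a:=\{x-10N\}\times W_a,\qquad S'_a:=\{x'+10N\}\times W_a.
\]
The first step is an accurate link across the band in each window $W_a$.

\begin{lem}[Bridges]\label{lem:bridge}
There is a variable $\delta_a\in(-\pi,\pi]$, depending only on the noise within distance $15N$ of
$[x,x']\times W_a$, such that $e^{\ii\delta_a}$ links $\psi_{S_a}$ to $\psi_{S'_a}$ and
\[
\E\delta_a^2\leq C\vartheta+C\Lambda^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $t$ run through the $n=\lceil N/3h\rceil\geq\Lambda/3$ rows $aN,aN+3h,\dots$ in $W_a$. Let $V_t$ be the cone of
size $N$ from $(x,t)$ to the left, and $V'_t$ the one from $(x',t)$ to the right. They end in $S_a$ and $S'_a$, with
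frames of level $j$ since $N\geq r_j$. Hence
\[
\Sigma:=\frac1n\sum_t\frac{\bar V_t\,Z_t\,V'_t}{\E\bar V_t\;\E V'_t}
\]
links $\psi_{S_a}$ to $\psi_{S'_a}$. The families $(V_t),(Z_t),(V'_t)$ are independent, so $\E\Sigma=1$. We have
$K\leq23\dd$ in \eqref{eq:bandcost}. By \eqref{eq:cone}, the diagonal terms of $\E|\Sigma|^2$ sum to at most
$e^{23\dd}(2N)^{8\vartheta}/n\leq\Lambda^{-1/2}$.

For $t\neq t'$, the factors of $V_t$ and $\bar V_{t'}$ together satisfy the assumptions of Lemma \ref{lem:ratio}, since
only factors whose indices differ by at most $1$ can be dependent. Remove the last
$\ell\leq\log_2(16N/|t-t'|)$ factors from both cones, so that only indices $k$ with $4\cdot2^k<|t-t'|$ remain. The two
shortened cones are independent. Each removal changes an expectation by a factor within $\vartheta$ of $1$. Therefore
\[
\frac{|\E V_t\bar V_{t'}|}{|\E V_t|\,|\E V_{t'}|}\leq(1-\vartheta)^{-4\ell}
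\leq\Big(\frac{16N}{|t-t'|}\Big)^{8\vartheta}.
\]
The same holds on the right. As $\E Z_t\bar Z_{t'}=1$ and $N\leq3hn$, the off-diagonal terms sum in modulus to at most
\[
\frac2{n^2}\sum_{k=1}^{n-1}(n-k)\Big(\frac{16n}k\Big)^{16\vartheta}
\leq\int_0^12(1-u)\Big(\frac{16}u\Big)^{16\vartheta}du\leq1+C\vartheta.
\]
Thus $\E|\Sigma-1|^2\leq C\vartheta+\Lambda^{-1/2}$.

Let $\delta_a$ be the argument of $\Sigma$. On the invariant event $\{\Sigma=0\}$, use instead the argument of
$\bar V_te^{\ii\xi(\gamma)}V'_t$, where $t=aN$ and $\gamma$ crosses the band in row $t$. Then $e^{\ii\delta_a}$ is a link,
and $|\delta_a|\leq\pi|\Sigma-1|$.
\end{proof}

\subsection{Drilling: proof of Proposition \ref{prop:drill}}\label{sec:drill}

We fill the band with copies of the frames $\psi_{S_a}$. The result has vortices at a small constant rate per window
along one column, and we remove these afterwards.

\paragraph{Frames.}
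Call $v$ \emph{inner} if its column lies strictly between $x$ and $x'$. For inner $v$ in window $a$, set
$\psi_v:=\psi_{S_a}+\xi(\gamma_v)$, where $\gamma_v$ is a fixed path from $v_{S_a}$ to $v$. The constant $1$ then links
$\psi_{S_a}$ to $\psi_v$.

\paragraph{Edges.}
For $t\in W_a$, let $f_t$ be the average of the paths of Lemma \ref{lem:straight} from $(x,t)$ to the vertices of $S_a$.
Define the flow $f'_t$ from $S'_a$ to $(x',t)$ in the same way. By that lemma,
\begin{equation}\label{eq:fan}
\sum_{t\in W_a}\big(|f_t(e)|+|f'_t(e)|\big)\leq C\qquad\text{for every edge }e.
\end{equation}
Let $F_a$ be the flow from $S_a$ to $S_{a+1}$ formed by two straight flows via $\{x\}\times W_a$. Define $F'_a$ likewise on
the right. With edges oriented rightwards and upwards, put
\[
\omega^*_e:=\begin{cases}
\omega(f_t)&\text{from $(x,t)$ to an inner vertex},\\
0&\text{between inner vertices of one window},\\
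\omega(F_a)&\text{between inner vertices of the windows $a$ and $a+1$},\\
\delta_a+\omega(f'_t)&\text{from an inner vertex to $(x',t)$, where $t\in W_a$}.
\end{cases}
\]
By Lemmas \ref{lem:transport} and \ref{lem:bridge}, there are $g_e$ with $\sum|g_e|\leq CN^3$ such that
$\tilde\omega_e:=\omega^*_e+2\pi m(g_e)$ gives a link $e^{\ii\tilde\omega_e}$ between the frames at the ends of $e$. Note that
\begin{equation}\label{eq:tiny}
\|m(g)\|_2\leq CN^3L^{-50}\qquad\text{whenever }\textstyle\sum|g|\leq CN^3.
\end{equation}
On all other edges we keep $\omega^*=\tilde\omega=\omega$.

\paragraph{Faces.}
Let $\cL$ be the column of faces between $x'-1$ and $x'$. Call a face of $\cL$ \emph{special} if it lies between two windows.
Consider a face $p$ between $x$ and $x'$.

If $p$ is not special, then any $\delta_a$ cancels in $d\omega^*_p$. What remains is the value of $\omega$ on a cycle that lies on one
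side of the band. So $d\omega^*_p=d\omega(g_p)$ for some $g_p$ with $\sum|g_p|\leq CN^3$. We set $c^*_p:=c(g_p)$.

If $p$ is special and lies between the windows $a$ and $a+1$, then in the same way
\[
d\omega^*_p=d\omega(g_p)+Y_a,\qquad Y_a:=\delta_a-\delta_{a+1}+\omega(F'_a)-\omega(F_a).
\]
We set $c^*_p:=c(g_p)+\E Y_a$.

In both cases $c^*_p$ is invariant. So is $e^{\ii d\tilde\omega_p}$, being a product of links around a face. Let $\tilde c_p$ be the
element of $c^*_p+(-\pi,\pi]$ that is congruent to $d\tilde\omega_p$. Outside the band we keep $\tilde c=c$. This defines a $30N$ local
connection, whose new charges satisfy $|\tilde m_p|\leq|c^*_p-d\tilde\omega_p|/\pi$. Since $N\leq L^{1.001}$, smoothness of $\omega$,
\eqref{eq:tiny} and Lemma \ref{lem:bridge} give
\begin{equation}\label{eq:charges}
\E\tilde m_p^2\leq\begin{cases}
C(s^2+\vartheta+\Lambda^{-1/2})&\text{if $p$ is special},\\
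L^{-93}&\text{otherwise}.
\end{cases}
\end{equation}

\paragraph{Smoothness.}
Let $f$ be a $30N$ flow, and consider the part of $\tilde\omega(f)$ that comes from the new edges. It involves at most $C$ windows. Each
$\delta_a$ appears with a coefficient bounded by $C$. So does each $\omega(F_a)$, because $x'-x\leq N$. By \eqref{eq:fan}, the terms
$\omega(f_t)$ and $\omega(f'_t)$ add up to the value of $\omega$ on a flow that is bounded by $C/N$ and lives in a $CN$ box. By
\eqref{eq:tiny}, the terms $m(g_e)$ contribute at most $L^{-40}$ in $L^2$. The variance of this part is therefore at most
$C(s^2+\vartheta+\Lambda^{-1/2})$. Lemma \ref{lem:average} extends the bound to all larger scales, and the old edges add at most $s$ to the
standard deviation.

\paragraph{Conclusion.}
A $30N$ box contains at most $C$ special faces. Hence, for small $\vartheta$ and $s$ and large $L_0$, the new connection satisfies the
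assumptions of Proposition \ref{prop:vortex} with $r=30N$, $\sigma=z=\varepsilon_*$ and $z'=L^{-44}$. Indeed, $r(z')^{-\kappa}\leq R$, and
\eqref{eq:charges} gives
\[
\E M(Q\setminus\cL)^2\leq CR^4L^{-93}\leq L^{-88}
\]
for all $R$ boxes $Q$. The connection provided by that proposition has all the required properties.\qed

\subsection{Proof of Lemma \ref{lem:main}}

Only Point 1 remains.

\begin{proof}[Proof of Lemma \ref{lem:main}, Point 1]
On $D_0$ we have $\E\xi_e^2\leq C\varepsilon$. A charge of the raw connection has modulus at most $2$, and it vanishes unless
$|\xi_e|\geq\pi/4$ on one of the four edges. So the claim holds for $j=0$ if $\varepsilon$ is small.

Assume the lemma up to level $j$. Let $D$ be the set of columns at distance at least $r_{j+1}$ from all bad $j+1$ cells. By Lemma
\ref{lem:bands}, every bad $j$ cell within distance $\Lambda^9L$ of $D$ belongs to a group. The cells of this group lie in good $j+1$ cells, so
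their labels are at most $10\dd$. We apply Proposition \ref{prop:drill} to all these groups. The strips involved are disjoint, and the rest of
$D$ lies in $D_j$. Together with the level $j$ connection, we obtain a connection on $D$. It is $R_0$ local for $R_0:=\Lambda^6L$, and it
satisfies $\E m_p^2\leq L^{-44}$.

Its edge field is the sum of $\omega^j$, restricted to the edges outside the bands, and of a field $\zeta$ supported within distance $R_0$ of
the bands. The first part is $(r_j,s_j)$ smooth. The second has variance at most $C$ on $R_0$ flows. A good $j+1$ cell contains at most one bad
$j$ cell, so a $\rho$ box meets the strips of at most $C(1+\rho/L')$ groups. For $\rho\geq r:=\Lambda^{49}L$ and any $\rho$ flow $f$, Lemma
\ref{lem:average} gives
\[
\Var\zeta(f)\leq C\Big(1+\frac\rho{L'}\Big)\frac\rho{R_0}\Big(\frac{R_0}\rho\Big)^2\leq\Lambda^{-40}.
\]
So the connection on $D$ is $r$ local and $(r,s_j+\Lambda^{-20})$ smooth. Moreover, $\E M(Q)^2\leq Cr^4L^{-44}\leq L^{-39}$ for all $r$ boxes.

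Finally, apply Proposition \ref{prop:vortex} with $z=L^{-39}$ and $z'=L^{-101}$, taking for $\cL$ the set of all faces. The new range is
$rL^{101\kappa}\leq r_{j+1}$, so the result is defined on $D_{j+1}$. Its smoothness constant is at most
$s_j+\Lambda^{-20}+L^{-13}\leq s_{j+1}$, and its charges satisfy $\E m_p^2\leq L^{-101}\leq L_{j+1}^{-100}$. At distance at least $r_{j+1}$ from
the bad $j$ cells, the drilling has changed nothing. The last step keeps the frames, and it changes a given edge with probability at most
$L^{-26}$. This completes the induction.
\end{proof}

\end{document}
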